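\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\q}{\mathsf{q}}
\newcommand{\qt}{\tilde{\mathsf{q}}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cl}{\mathbf{c}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Percolation duality for random planar maps \emph{via} a substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Richier proved that the critical bond percolation cluster of a discrete stable map with parameter $\alpha\in(3/2,2]$ is a discrete stable map with parameter $(2\alpha+3)/(4\alpha-2)$. They also showed that the cluster is subcritical below the threshold and has parameter $\alpha$ above it. We give a short proof of their theorem in its original generality. Counting maps with an open boundary in two ways shows that the generating functions $G$ of the map and $H$ of the cluster satisfy
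\[H(y)=G\big(y-tH(y)\big),\qquad t=(1-p)/p .\]
All three regimes follow by differentiating this identity twice.
\end{abstract}

\section{Introduction and main results}

This note is about the effect of Bernoulli bond percolation on Boltzmann planar maps. Fix a sequence $\q=(q_1,q_2,\ldots)$ of nonnegative numbers, and weight a rooted bipartite planar map by a factor $q_k$ for each face of degree $2k$. If the total weight is finite, $\q$ is called \emph{admissible}, and normalizing gives the law of the $\q$-Boltzmann map $M_\q$. These maps are classified by means of a probability measure $\mu_\q$ that describes the face degrees. The map is \emph{subcritical} if $\mu_\q$ has mean less than one. It is \emph{discrete stable} with parameter $\alpha\in(1,2]$ if $\mu_\q$ has mean one and is attracted to an $\alpha$-stable law (see Definition \ref{def:type}).

Open each edge of $M_\q$ independently with probability $p$, and condition the root edge to be open. The open component $\C$ of the root edge is again a rooted map, called the \emph{cluster}. Let $p_\q^c$ be the percolation threshold, whose value is recalled in \eqref{eq:pc}. Our aim is a simple proof of the following duality theorem.

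\begin{theorem}[Curien and Richier \cite{CR}]\label{thm:main}
Suppose that $M_\q$ is discrete stable with parameter $\alpha\in(3/2,2]$, and let $p\in(0,1]$. There is an admissible sequence $\qt$ such that $\C$ has the law of $M_{\qt}$ conditioned to have at least one edge. Furthermore:
\begin{itemize}
\item if $p<p_\q^c$, then $M_{\qt}$ is subcritical;
\item if $p=p_\q^c$, then $M_{\qt}$ is discrete stable with parameter $\displaystyle\alpha'=\frac{2\alpha+3}{4\alpha-2}\in[7/6,3/2)$;
\item if $p>p_\q^c$, then $M_{\qt}$ is discrete stable with parameter $\alpha$.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{CR}, arbitrary slowly varying corrections are allowed, and $\mu_\q$ may have infinite variance when $\alpha=2$. The statement in \cite{CR} also lists $p=0$. The cluster is then the root edge alone, which is the degenerate limit $\qt\to0$ of the subcritical case, and there is nothing to prove. The exponential bound on the volume of subcritical clusters is a separate result of \cite{CR}, which we do not revisit.
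\end{remark}

The proof rests on an exact relation between $\q$ and $\qt$. Let $W_\q^{(k)}$ be the total weight of the maps whose root face has degree $2k$, this face being left unweighted, and set
\begin{equation}\label{eq:G}
G_\q(z):=\sum_{k\geq0}W_\q^{(k)}z^{-2k-1},\qquad z>0 .
\end{equation}

\begin{proposition}\label{prop:subst}
Let $\q$ be admissible, let $p\in(0,1]$, and let $\qt$ be the weight sequence of the cluster. Put $t:=(1-p)/p$ and $H(y):=\sqrt p\,G_{\qt}(\sqrt p\,y)$. Whenever $H(y)$ is finite, we have $tH(y)<y$ and
\begin{equation}\label{eq:subst}
H(y)=G_\q\big(y-tH(y)\big).
\end{equation}
\end{proposition}

\paragraph{Context.} The only earlier proof of Theorem \ref{thm:main} that we know of is the original one. It builds a peeling exploration adapted to bond percolation and runs it on the half-planar map. There it estimates the probability that the root is a cut-edge of a large cluster, using a local limit theorem, local large deviations and a comparison of boundary conditions. The subcritical case is treated by a second exploration on finite maps and an argument by contradiction. Here \eqref{eq:subst} replaces all of these steps, and only finite maps appear.

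We keep two ideas from \cite{CR}: the type of the cluster can be read from its partition function, and cut-edges give access to this function. The island decomposition, which shows that $\C$ is a Boltzmann map, is due to Bernardi, Curien and Miermont \cite{BCM} and is also used in \cite{CR}. Lemma \ref{lem:W} evaluates an integral formula of \cite{BBG,Cur} after a change of variables made by Richier \cite[Section 2.2]{Ric}. Proposition \ref{prop:type} is a variant of the classification in \cite[Section 2]{CR}, and we prove it in full.

Decompositions of a boundary into a tree of pieces were used by Curien and Kortchemski \cite{CK} for site percolation on triangulations, and were combined with Tauberian theorems in \cite{Ric}. The three regimes of a substitution are familiar in map enumeration, see \cite{BFSS,DG}. Finally, \eqref{eq:subst} is Pastur's equation \cite{Pas} for the free convolution with a semicircle law of variance $t$, and solving it by inverting $z\mapsto z+tG_\q(z)$ is the method of Biane \cite{Bia}. No result from free probability is needed. What we add is the observation that percolation clusters satisfy this equation, and the resulting proof.

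\medskip
Section \ref{sec:maps} shows how to read the type of a Boltzmann map from $G_\q''$. Section \ref{sec:perco} proves Proposition \ref{prop:subst}, and Section \ref{sec:regimes} deduces Theorem \ref{thm:main}.

\bigskip
\noindent\textbf{Notation.} We write $f\approx g$, as the variable tends to $\infty$ or to $0^+$, if $f/g$ is eventually positive and slowly varying there. The following textbook facts from \cite{BGT} will be used. In them $\rho>0$ and $a_k\geq0$.
\begin{itemize}
\item[(R1)] (Corollary 1.7.3.) If $\sum a_kx^k$ converges on $[0,1)$, then $\sum a_kx^k\approx(1-x)^{-\rho}$ as $1-x\to0^+$ if and only if $\sum_{k\leq y}a_k\approx y^\rho$ as $y\to\infty$.
\item[(R2)] (Propositions 1.5.8 and 1.5.10, Theorem 1.7.2.) Let $f>0$ be integrable on bounded intervals. At $\infty$ or at $0^+$, the relation $f(y)\approx y^{\rho-1}$ implies $\int_0^yf\approx y^\rho$. At $\infty$, the converse holds if $f$ is monotone.
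\item[(R3)] (Theorem 1.7.4.) Let $\sigma\in(0,1]$ and $\sum a_k/(1+k)<\infty$. As $y\to\infty$, we have $\sum a_k/(y+k)\approx y^{-\sigma}$ if and only if $\sum_{k\leq y}a_k\approx y^{1-\sigma}$.
\item[(R4)] (Proposition 1.5.7, Theorem 1.5.12.) Let $\delta(\cdot)$ be continuous and increasing. If $\delta(\eps)\approx\eps^\rho$ and $f(\delta(\eps))\approx\eps^\theta$ at $0^+$, then $f(\delta)\approx\delta^{\theta/\rho}$ at $0^+$.
\end{itemize}

\section{Boltzmann maps}\label{sec:maps}

\subsection{Boltzmann distributions}

All maps are finite, planar, bipartite and rooted at an oriented edge. The \emph{root face} lies to the right of this edge. Its degree is the \emph{perimeter} of the map, and its incident edges form the \emph{boundary}. Rooting amounts to choosing a corner of the root face, the \emph{root corner}. Let $\M_k$ be the set of maps of perimeter $2k$, where $\M_0$ contains only the one-vertex map $\dagger$. We write $v(\m)$ and $e(\m)$ for the numbers of vertices and edges of $\m$.

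Let $w_\q(\m)$ be the product of $q_{\deg(f)/2}$ over all faces $f$ of $\m$, and let $w^\circ_\q(\m)$ be the same product without the root face. Both equal $1$ for $\m=\dagger$. Thus $W_\q^{(k)}=\sum_{\m\in\M_k}w^\circ_\q(\m)$.

We use two classical consequences of the Bouttier--Di Francesco--Guitter bijection \cite{BDG}. First, if $\q$ is admissible, the equation
\begin{equation}\label{eq:Z}
Z=1+\sum_{j\geq1}\binom{2j-1}{j}q_jZ^j
\end{equation}
has a smallest positive solution $Z_\q$ (\cite[Proposition 1]{MM} with \cite[Proposition 4.1]{BCM}). Second, maps with a marked vertex are counted by
\begin{equation}\label{eq:pointed}
\sum_{\m\in\M_k}v(\m)\,w_\q^\circ(\m)=\binom{2k}{k}Z_\q^k ,
\end{equation}
see \cite[Proposition 2 and Section A.1]{Bud}. By \eqref{eq:Z}, the formulas
\[\mu_\q(0):=1/Z_\q,\qquad \mu_\q(j):=\binom{2j-1}{j}q_jZ_\q^{j-1}\quad(j\geq1)\]
define a probability measure. We denote its mean by $m_\q$.

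\begin{definition}\label{def:type}
The map $M_\q$ is \emph{subcritical} if $m_\q<1$. It is \emph{discrete stable} with parameter $\alpha\in(1,2]$ if $m_\q=1$ and $\mu_\q$ belongs to the domain of attraction of an $\alpha$-stable law. By \cite[Section XVII.5]{Fel}, the last condition is equivalent to
\begin{equation}\label{eq:DA}
\sum_{j\leq y}j^2\mu_\q(j)\approx y^{2-\alpha}\qquad(y\to\infty).
\end{equation}
\end{definition}

For the rest of this section, $\q$ is admissible and $q_j>0$ for some $j\geq2$. The latter is automatic when $m_\q=1$, since $\mu_\q(0)>0$. We drop the index $\q$ from $Z$, $\mu$, $m$ and $G$.

\subsection{Maps with a boundary}

\begin{lemma}\label{lem:W}
We have $m\leq1$, and for every $k\geq0$,
\[W_\q^{(k)}=\frac{Z^{k+1}}{k+1}\binom{2k}{k}\,b(k),\qquad\text{where}\qquad b(y):=1-m+\sum_{j\geq2}\frac{j(j-1)\mu(j)}{y+j}.\]
\end{lemma}

\begin{proof}
For $u\in(0,1]$, the sequence $\q(u):=(u^{j-1}q_j)_{j\geq1}$ is admissible. Put $R(u):=uZ_{\q(u)}$. Euler's formula gives $w^\circ_{\q(u)}(\m)=u^{v(\m)-k-1}w^\circ_\q(\m)$ for $\m\in\M_k$. So \eqref{eq:pointed}, applied to $\q(u)$, reads
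\[\sum_{\m\in\M_k}v(\m)u^{v(\m)-1}w_\q^\circ(\m)=\binom{2k}{k}R(u)^k,\qquad\text{whence}\qquad W_\q^{(k)}=\binom{2k}{k}\int_0^1R(u)^k\dd u .\]

Let $U(s):=1+Z\big(s-\sum_{j\geq0}\mu(j)s^j\big)$. Equation \eqref{eq:Z} for $\q(u)$ says that $R(u)/Z$ is the smallest positive solution of $U(s)=u$. On $[0,1]$ the function $U$ is continuous and concave, with $U(0)=0$ and $U(1)=1$, and $U<1$ on $[0,1)$ by minimality of $Z$. Hence $U'>0$ on $[0,1)$. This gives $m\leq1$ and $R(U(s))=Zs$. Substituting $u=U(s)$, we find
\[\int_0^1R(u)^k\dd u=Z^k\int_0^1s^kU'(s)\dd s=Z^{k+1}\bigg(\frac1{k+1}-\sum_{j\geq1}\frac{j\mu(j)}{k+j}\bigg)=\frac{Z^{k+1}}{k+1}\,b(k),\]
where the last step uses $\frac{k+1}{k+j}=1-\frac{j-1}{k+j}$.
\end{proof}

\subsection{Classification of weight sequences}

Set $c=c_\q:=2\sqrt{Z_\q}$. We work with the second derivative of $G$ because it blows up at $c$ for every weight sequence, so that one criterion covers all types.

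\begin{proposition}\label{prop:type}
The series $G(z)$ converges for $z>c$ and diverges for $z<c$. As $\eps\to0^+$, we have $G''(c+\eps)\to\infty$, and:
\begin{enumerate}
\item $M_\q$ is subcritical if and only if $\eps^{3/2}G''(c+\eps)$ has a positive limit;
\item $M_\q$ is discrete stable with parameter $\alpha\in(1,2]$ if and only if $G''(c+\eps)\approx\eps^{\alpha-5/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $b$ is positive and decreases to $1-m$, while $y\,b(y)$ increases. In particular $b(1)/k\leq b(k)\leq b(1)$ for $k\geq1$. With Lemma \ref{lem:W}, this proves the claims on convergence and shows that $\sum\sqrt k\,b(k)=\infty$. Write $z=c+\eps$ and $x=c^2/z^2$, so that $1-x\sim2\eps/c$. By Lemma \ref{lem:W} and Stirling's formula,
\begin{equation}\label{eq:G2}
G''(z)=\frac{2Z}{z^3}\sum_{k\geq0}\frac{2k+1}{4^k}\binom{2k}{k}b(k)\,x^k\ \sim\ \frac{4Z}{c^3\sqrt\pi}\sum_{k\geq1}\sqrt k\,b(k)\,x^k\ \longrightarrow\ \infty .
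\end{equation}
Since $b(k)\to1-m$, the last sum multiplied by $(1-x)^{3/2}$ tends to $\Gamma(3/2)(1-m)$. This proves the first equivalence.

For the second, the two monotonicity properties give $b(s)/b(k)\in[\frac k{k+1},1]$ for $s\in[k,k+1]$. Therefore, as $y\to\infty$,
\[\sum_{k\leq y}\sqrt k\,b(k)\sim\int_0^y\sqrt s\,b(s)\dd s=\frac23\int_0^{y^{3/2}}b(r^{2/3})\dd r ,\]
and the last integrand is monotone. Using \eqref{eq:G2} with (R1), then (R2), then (R3), we obtain
\begin{align*}
G''(c+\eps)\approx\eps^{\alpha-5/2}
&\iff \sum_{k\leq y}\sqrt k\,b(k)\approx y^{5/2-\alpha}\\
&\iff b(y)\approx y^{1-\alpha}\\
&\iff m=1\ \text{ and }\ \sum_{j\leq y}j(j-1)\mu(j)\approx y^{2-\alpha}.
\end{align*}
In the last line we also used that $b(y)\approx y^{1-\alpha}$ forces $b(y)\to0$, that is, $m=1$. Finally, the ratio of $\sum_{j\leq y}j(j-1)\mu(j)$ to $\sum_{j\leq y}j^2\mu(j)$ has a positive limit, because $m$ is finite and $\mu$ charges some $j\geq2$. So the last condition on the sum is equivalent to \eqref{eq:DA}.
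\end{proof}

\section{Bond percolation and cut-edges}\label{sec:perco}

In this section $\q$ is admissible and $p\in(0,1]$. A \emph{percolated map} is a map whose edges are declared open or closed. Besides the face weights, it receives a factor $p$ for each open edge and $1-p$ for each closed edge.

\subsection{The law of the cluster}

Following \cite{BCM,CR}, an \emph{island} of perimeter $2k$ is a percolated map whose boundary is an open simple cycle of $2k$ distinct edges, and in which every other edge touching this cycle is closed. Let $I_k$ be the total weight of these islands, where the root face and the boundary edges are left unweighted. Define
\[\tilde q_k:=p^kI_k,\qquad k\geq1 .\]
The bare polygon is an island, so $\tilde q_k\geq p^kq_k$.

An edge of $\m$ is a \emph{boundary cut-edge} if both of its sides lie on the root face. Removing such an edge disconnects the map. Let $\beta(\m)$ be the number of boundary cut-edges of $\m$.

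\begin{lemma}\label{lem:cluster}
The sequence $\qt$ is admissible, and $\C$ has the law of $M_{\qt}$ conditioned to differ from $\dagger$. Moreover, for every $k\geq0$,
\begin{equation}\label{eq:count}
p^{-k}\,W_{\qt}^{(k)}=\sum_{\m\in\M_k}w_\q^\circ(\m)\,p^{-\beta(\m)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix a map $\cl\neq\dagger$ and a corner in each of its faces. Open all edges of $\cl$, and glue into each face $f$ an island of perimeter $\deg(f)$, with its root corner at the chosen corner. The result is a percolated map with open root edge and cluster $\cl$. Every such percolated map is obtained exactly once, since cutting it along the edges of $\cl$ returns the islands. As $e(\cl)=\sum_f\deg(f)/2$, the total weight of these percolated maps is
\[p^{e(\cl)}\prod_fI_{\deg(f)/2}=w_{\qt}(\cl).\]
Summing over $\cl$ gives $\sum_{\cl\neq\dagger}w_{\qt}(\cl)=p\sum_{\m\neq\dagger}w_\q(\m)<\infty$. In particular each $\tilde q_k$ is finite, being the weight of a tree with $k$ edges. The first two claims follow.

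Identity \eqref{eq:count} is trivial for $k=0$. For $k\geq1$, we compute in two ways the total weight of the percolated maps of perimeter $2k$ whose boundary edges are all open, leaving the root face unweighted. A map $\m\in\M_k$ has $2k-\beta(\m)$ distinct boundary edges, so this weight is
\[\sum_{\m\in\M_k}w_\q^\circ(\m)\,p^{2k-\beta(\m)} .\]
On the other hand, the boundary is open exactly when the root face of the map is also the root face of the cluster. The configurations in question are therefore obtained by choosing $\cl\in\M_k$ and gluing islands into its non-root faces only. Their total weight is
\[\sum_{\cl\in\M_k}p^{e(\cl)}\prod_{f\text{ non-root}}I_{\deg(f)/2}=p^k\,W_{\qt}^{(k)} .\]
Equating the two expressions gives \eqref{eq:count}.
\end{proof}

\subsection{Decomposition along cut-edges}

\begin{proof}[Proof of Proposition \ref{prop:subst}]
Call \emph{marked map} a map together with a subset of its boundary cut-edges. Its weight is $w_\q^\circ$ times a factor $t$ for each marked edge and a factor $1/y$ for each step of the contour of the root face. Since $1/p=1+t$, identity \eqref{eq:count} says that the total weight of all marked maps is
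\[\sum_{k\geq0}p^{-k}W_{\qt}^{(k)}y^{-2k}=yH(y).\]

Given a marked map, erase the marked edges and let $\m_0\in\M_j$ be the component of the root vertex. Now follow the contour of the original map, starting from the root corner. We make the $2j$ steps of the contour of $\m_0$, in order. Before the first step, between two consecutive steps, and after the last step, we make a finite and possibly empty sequence of excursions. Each excursion crosses a marked edge, goes around a marked map rooted at the corner where this edge is attached, and crosses back.

Conversely, any unmarked map $\m_0\in\M_j$ and any $2j+1$ finite sequences of marked maps assemble into a unique marked map. The weights multiply, since every non-root face belongs to exactly one piece. The total weight of one excursion is $ty^{-2}\cdot yH(y)=tH(y)/y$. We conclude that, in $[0,\infty]$,
\[yH(y)=\sum_{j\geq0}W_\q^{(j)}y^{-2j}\bigg(\sum_{n\geq0}\Big(\frac{tH(y)}{y}\Big)^n\bigg)^{2j+1}.\]
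If $H(y)$ is finite, the term $j=0$ shows that $tH(y)<y$. Summing the geometric series and dividing by $y$ gives \eqref{eq:subst}.
\end{proof}

\section{The three regimes}\label{sec:regimes}

From now on, $M_\q$ is discrete stable with parameter $\alpha\in(3/2,2]$, and we write $G=G_\q$ and $c=c_\q$. Put $\tilde c:=c_{\qt}/\sqrt p$, so that
\[H''(\tilde c+\delta)=p^{3/2}\,G_{\qt}''(c_{\qt}+\sqrt p\,\delta),\qquad\delta>0 .\]
Proposition \ref{prop:type} applies to $\qt$, which is admissible and satisfies $\tilde q_j\geq p^jq_j>0$ for some $j\geq2$. Hence $H''(\tilde c+\delta)\to\infty$ as $\delta\to0^+$, and the rate of this divergence determines the type of the cluster.

\subsection{The percolation threshold}

The number $p_\q^c$ is the threshold for the existence of an infinite cluster in the half-planar $\q$-Boltzmann map. We need only its value, which was computed by Curien \cite[Theorem 12]{Cur} and is an input of \cite{CR} as well:
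\begin{equation}\label{eq:pc}
p_\q^c=\frac{\Lambda}{1+\Lambda},\qquad\text{where}\qquad\Lambda:=\sum_{k\geq0}(2k+1)\,W_\q^{(k)}\,(4Z_\q)^{-k-1}.
\end{equation}
(The constant $\lambda$ of \cite{CR} is $2\Lambda$.) By monotone convergence, $\Lambda=-G'(c^+)$. Since $\alpha>3/2$, the function $G''(c+\eps)\approx\eps^{\alpha-5/2}$ is integrable at $0$. So $\Lambda$ is finite and $0<p_\q^c<1$.

Now introduce
\[\phi(z):=z+tG(z),\qquad z>c .\]
This function is convex, and strictly convex if $p<1$. Its initial slope is
\begin{equation}\label{eq:slope}
\phi'(c^+)=1-t\Lambda=\frac{1+\Lambda}{p}\,(p-p_\q^c).
\end{equation}
The three regimes will correspond to the three possible signs of this slope.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:chain}
There is $z_0\geq c$ such that $\phi$ is an increasing diffeomorphism from $(z_0,\infty)$ onto $(\tilde c,\infty)$, and
\begin{equation}\label{eq:chain}
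H''(\phi(z))=\frac{G''(z)}{\phi'(z)^3},\qquad z>z_0 .
\end{equation}
If $p\geq p_\q^c$, then $z_0=c$. If $p<p_\q^c$, then $z_0>c$ and $\phi'(z_0)=0$.
\end{lemma}

\begin{proof}
On $(\tilde c,\infty)$, the function $\psi(y):=y-tH(y)$ satisfies $\psi'\geq1$. It is therefore an increasing diffeomorphism onto an interval $(z_0,\infty)$. By Proposition \ref{prop:subst}, $\psi$ is positive and $G\circ\psi=H$ is finite, so $z_0\geq c$. Moreover $\phi(\psi(y))=\psi(y)+tH(y)=y$. Thus $\phi$ is the inverse of $\psi$, and $H\circ\phi=G$ on $(z_0,\infty)$. Differentiating once gives $H'\circ\phi=G'/(1+tG')$, and differentiating again gives \eqref{eq:chain}.

As $z\downarrow z_0$, the left side of \eqref{eq:chain} tends to infinity. If $z_0>c$, then $G''(z_0)$ is finite, which forces $\phi'(z_0)=0$. When $p\geq p_\q^c$, we have $\phi'>0$ on $(c,\infty)$ by \eqref{eq:slope} and convexity (strict at $p=p_\q^c$), so $z_0=c$. When $p<p_\q^c$, the derivative $\phi'$ is negative near $c$ and positive on $(z_0,\infty)$, so $z_0>c$.
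\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is contained in Lemma \ref{lem:cluster}. To find the type of $\qt$, we let $\eps\to0^+$ in Lemma \ref{lem:chain}, written as
\[H''(\tilde c+\delta)=\frac{G''(z_0+\eps)}{\phi'(z_0+\eps)^3},\qquad\text{where}\qquad\delta=\delta(\eps):=\int_0^\eps\phi'(z_0+s)\dd s .\]

\smallskip
\noindent\emph{Subcritical case $(p<p_\q^c)$.} Here $G$ is smooth at $z_0>c$, and $\phi'(z_0)=0$. With $A:=G''(z_0)>0$, we have $\phi'(z_0+\eps)\sim tA\eps$ and $\delta\sim tA\eps^2/2$. Hence
\[H''(\tilde c+\delta)\sim A\,(2tA\delta)^{-3/2},\]
and $M_{\qt}$ is subcritical by Proposition \ref{prop:type}.

\smallskip
\noindent\emph{Critical case $(p=p_\q^c)$.} Here $z_0=c$ and $\phi'(c^+)=0$. Integrating $\phi''(c+\eps)=tG''(c+\eps)\approx\eps^{\alpha-5/2}$ twice, we get from (R2) that
\[\phi'(c+\eps)\approx\eps^{\alpha-3/2}\qquad\text{and}\qquad\delta\approx\eps^{\alpha-1/2}.\]
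So $H''(\tilde c+\delta(\eps))\approx\eps^{\alpha-5/2-3(\alpha-3/2)}=\eps^{2-2\alpha}$, and (R4) yields
\[H''(\tilde c+\delta)\approx\delta^{\alpha'-5/2},\qquad\text{with}\qquad\alpha'=\frac52+\frac{2-2\alpha}{\alpha-1/2}=\frac{2\alpha+3}{4\alpha-2}\in[7/6,3/2).\]
By Proposition \ref{prop:type}, $M_{\qt}$ is discrete stable with parameter $\alpha'$.

\smallskip
\noindent\emph{Supercritical case $(p>p_\q^c)$.} Here $z_0=c$ and $\phi'(c^+)>0$, so $\delta\sim\phi'(c^+)\,\eps$. Hence $H''(\tilde c+\delta)\approx\delta^{\alpha-5/2}$, and $M_{\qt}$ is discrete stable with parameter $\alpha$ by Proposition \ref{prop:type}.
\end{proof}

\begin{remark}
The random walk behind the original proof can be seen in \eqref{eq:subst}. For $p<1$, Lagrange inversion gives
\[p^{-k}W_{\qt}^{(k)}=\frac{1}{(2k+1)\,t}\,[z^{-1}]\,\phi(z)^{2k+1}.\]
The function $s\mapsto\phi(cs)/\phi(c^+)$ is the generating function of a nonzero increment of the open boundary length in the half-plane exploration of \cite{CR}. Up to a constant and an exponential factor, the right side is thus the probability that Curien and Richier evaluate with the cyclic lemma.
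\end{remark}

\begin{thebibliography}{99}

\bibitem{BFSS} C.~Banderier, P.~Flajolet, G.~Schaeffer and M.~Soria, \emph{Random maps, coalescing saddles, singularity analysis, and Airy phenomena}, Random Structures Algorithms 19 (2001), 194--246.

\bibitem{BCM} O.~Bernardi, N.~Curien and G.~Miermont, \emph{A Boltzmann approach to percolation on random triangulations}, Canad. J. Math. 71 (2019), 1--43. arXiv:1705.04064.

\bibitem{Bia} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1989.

\bibitem{BBG} G.~Borot, J.~Bouttier and E.~Guitter, \emph{A recursive approach to the $O(n)$ model on random maps via nested loops}, J. Phys. A 45 (2012), 045002.

\bibitem{BDG} J.~Bouttier, P.~Di~Francesco and E.~Guitter, \emph{Planar maps as labeled mobiles}, Electron. J. Combin. 11 (2004), R69.

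\bibitem{Bud} T.~Budd, \emph{The peeling process of infinite Boltzmann planar maps}, Electron. J. Combin. 23 (2016). arXiv:1506.01590.

\bibitem{Cur} N.~Curien, \emph{Peeling random planar maps}, Cours Peccot, Coll\`ege de France, 2016. Expanded version: Lecture Notes in Mathematics 2335, Springer, 2023. Numbering refers to the 2016 notes, as quoted in \cite{CR}.

\bibitem{CK} N.~Curien and I.~Kortchemski, \emph{Percolation on random triangulations and stable looptrees}, Probab. Theory Related Fields 163 (2015), 303--337.

\bibitem{CR} N.~Curien and L.~Richier, \emph{Duality of random planar maps via percolation}, Ann. Inst. Fourier 70 (2020). arXiv:1802.01576.

\bibitem{DG} B.~Duplantier and E.~Guitter, \emph{Liouville quantum duality and random planar maps}, arXiv:2507.12203.

\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}, 2nd ed., Wiley, 1971.

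\bibitem{MM} J.-F. Marckert and G.~Miermont, \emph{Invariance principles for random bipartite planar maps}, Ann. Probab. 35 (2007), 1642--1705.

\bibitem{Pas} L.~A. Pastur, \emph{On the spectrum of random matrices}, Theoret. and Math. Phys. 10 (1972), 67--74.

\bibitem{Ric} L.~Richier, \emph{Limits of the boundary of random planar maps}, Probab. Theory Related Fields 172 (2018), 789--827. arXiv:1704.01950.

\end{thebibliography}

\end{document}
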